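\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The uniqueness of extremal functions]{The uniqueness of extremal functions for the Laplace transform and Hilbert inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the extremal functions of two inequalities on $(0,\infty)$. The first is Hardy's inequality for the Laplace transform,
\[
\|\cL u\|_{p'}\le C_{p}\|u\|_{p},
\]
where $1<p<2$. The second is Hilbert's inequality with non-conjugate exponents,
\[
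\Big|\int_0^\infty\!\!\int_0^\infty\frac{u(x)v(y)}{(x+y)^{\lambda}}\,dx\,dy\Big|\le K_{p,r}\|u\|_{p}\|v\|_{r},
\]
where $p,r>1$, $\frac1p+\frac1r>1$ and $\lambda=2-\frac1p-\frac1r$.

We establish a comparison principle for the Euler-Lagrange equations, and deduce that their positive solutions, and hence the extremal functions, are unique up to the symmetries. Both best constants are obtained as limits of explicit monotone iterations. The results hold for convolution from $L^p(\R)$ to $L^q(\R)$, $1<p<q<\infty$, with any integrable log-concave kernel.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p\le2$ and $p'=\frac{p}{p-1}$, the Laplace transform $\cL u(y)=\int_0^\infty e^{-xy}u(x)\,dx$ satisfies the classical inequality of Hardy \cite{H},
\begin{equation}
\|\cL u\|_{p'}\le C_{p}\|u\|_{p},\quad\forall u\in L^p(0,\infty),\label{eq:laplace}
\end{equation}
where $C_p$ denotes the best constant.

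When $p=2$, the constant is $\sqrt\pi$ and it is not attained. When $1<p<2$, Hardy showed that $C_p\le(2\pi/p')^{1/p'}$, and Setterqvist \cite{S} improved this bound by means of the sharp Young inequality \cite{Be}. Kalachev and Sadov \cite{KS} proved that an extremal function exists, and they evaluated $C_p$ numerically by iterating the Euler-Lagrange equation. Such an iteration, a form of Boyd's power method \cite{Bo}, increases the quotient $\|\cL u\|_{p'}/\|u\|_p$. Since the equation is superlinear, however, the iteration might approach a solution which is not extremal. To our knowledge, it has remained open whether this can happen, and whether the extremal function is unique.

For $p,r>1$, $\frac1p+\frac1r>1$ and $\lambda=2-\frac1p-\frac1r$, Hardy, Littlewood and P\'olya \cite[Theorems 339 and 340]{HLP} extended Hilbert's inequality to
\begin{equation}
\Big|\int_0^\infty\!\!\int_0^\infty\frac{u(x)v(y)}{(x+y)^{\lambda}}\,dx\,dy\Big|\le K_{p,r}\|u\|_{p}\|v\|_{r},\label{eq:hilbert}
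\end{equation}
and to the corresponding double series. They left the best constant $K_{p,r}$ undetermined. Upper bounds were given by Levin \cite{Le} and Bonsall \cite{Bon}.

In logarithmic variables both inequalities are convolution inequalities on $\R$ with log-concave kernels. Throughout the paper, $k\ge0$ is a log-concave function on $\R$ with $0<\int k<\infty$, and
\[
Tf(y)\coloneqq\int k(y-x)f(x)\,dx,\qquad T^{*}g(x)\coloneqq\int k(y-x)g(y)\,dy.
\]
For $1<p<q<\infty$ and $r=q'$, we study the constant
\begin{equation}
N\coloneqq\sup_{\|f\|_p=1}\|Tf\|_q=\sup_{\|g\|_r=1}\|T^*g\|_{p'}.\label{eq:N}
\end{equation}
It is known to be attained, for much more general kernels, see Pearson \cite{Pe} and \cite{KS}. The extremal functions are known for special kernels. For instance, Bliss \cite{Bl} treated the one-sided exponential, where the problem reduces to an ordinary differential equation, and Lieb \cite{L2} treated Gaussian kernels.

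After multiplying the unknowns by constants, the Euler-Lagrange equation for \eqref{eq:N} reads
\begin{equation}
\begin{cases}
Tf=g^{r-1},\\
T^{*}g=f^{p-1}.
\end{cases}\label{eq:EL}
\end{equation}
By a \emph{solution} we always mean a pair of non-negative, non-zero functions $(f,g)\in L^p\times L^r$. The power method is the iteration of the map
\begin{equation}
\Phi(u)\coloneqq\frac{\Psi(u)}{\|\Psi(u)\|_p},\qquad\Psi(u)\coloneqq\Big(T^*\big((Tu)^{q-1}\big)\Big)^{p'-1}.\label{eq:Phi}
\end{equation}

Our main results are as follows.

\begin{thm}\label{thm:laplace}
For $1<p<2$, there is exactly one non-negative, non-zero $U\in L^p(0,\infty)$ with
\[
\cL U=U^{p-1}.
\]
Equality holds in \eqref{eq:laplace} if and only if $u(x)=c\,U(tx)$ with $c\in\mathbb C$ and $t>0$, and $C_p=\|U\|_p^{p-2}$. Moreover, let $u_0(x)=e^{-x}$ and $u_{n+1}=(\cL u_n)^{p'-1}$. Then there are $C>0$ and $0<\delta<1$, depending on $p$, such that
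\[
0\le C_p-\frac{\|\cL u_n\|_{p'}}{\|u_n\|_p}\le C\delta^n,\quad\forall n\ge0.
\]
\end{thm}

\begin{thm}\label{thm:hilbert}
For $p,r>1$, $\frac1p+\frac1r>1$ and $\lambda=2-\frac1p-\frac1r$, the system
\[
\int_0^\infty\frac{u(x)\,dx}{(x+y)^\lambda}=v(y)^{r-1},\qquad\int_0^\infty\frac{v(y)\,dy}{(x+y)^\lambda}=u(x)^{p-1}
\]
has a solution $(u,v)$, unique up to the dilations $(t^{1/p}u(tx),t^{1/r}v(ty))$, $t>0$. The pairs of non-zero functions giving equality in \eqref{eq:hilbert} are exactly $(c_1u(tx),c_2v(ty))$ with $c_1c_2\ne0$ and $t>0$, and $K_{p,r}=\|u\|_p^{p/r'-1}$. The power method started from $e^{-x}$ gives lower bounds which increase to $K_{p,r}$.
\end{thm}

\begin{rem*}
(1) We do not obtain closed formulas for $C_p$ and $K_{p,r}$. The theorems identify them through the unique solution of an integral equation, and as limits of explicit sequences.

(2) Comparison with step functions and Riemann sums shows that $K_{p,r}$ is also the best constant for the series $\sum_{m,n\ge1}a_mb_n(m+n)^{-\lambda}$ on $\ell^p\times\ell^r$.
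\end{rem*}

The only property of the two kernels that we use is log-concavity. The general statements are the next two theorems.

\begin{thm}\label{thm:unique}
For $1<p<q<\infty$, the system \eqref{eq:EL} has a solution $(f,g)$, and every solution is a translate of it. The functions $f,g$ are positive, of class $C^1$ and strictly log-concave. Furthermore $N=\|f\|_p^{p/q-1}$, and $\|Tu\|_q=N\|u\|_p$ if and only if $u=cf(\cdot-t)$ with $c\in\mathbb C$ and $t\in\R$.
\end{thm}

\begin{thm}\label{thm:iteration}
For $1<p<q<\infty$, let $f_0\ge0$ be log-concave with $\|f_0\|_p=1$, and let $f_{n+1}=\Phi(f_n)$. Then $\|Tf_n\|_q$ increases to $N$, and suitable translates of $f_n$ converge to $f/\|f\|_p$ in $L^p(\R)$. If $p\le2\le q$, then $\{f_n\}$ itself converges in $L^p(\R)$ at a geometric rate to a translate of $f/\|f\|_p$.
\end{thm}

\begin{rem*}
(1) The kernel need not be even or continuous, and it may have compact support.

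(2) Theorem \ref{thm:unique} classifies all solutions, not only the extremal ones. Thus any explicit solution of \eqref{eq:EL} yields the best constant.
\end{rem*}

Let us describe the proof. Say that one positive function lies above another if their ratio is non-decreasing. It is a basic fact of total positivity \cite{K} that convolution with a log-concave kernel preserves this order, and so does taking powers. We combine this with translation invariance in two ways. First, translation invariance provides a conserved integral for the derivative of the linearized equation. As in Crandall and Tartar \cite{CT}, order preservation and conservation give an $L^1$ contraction. Its equality case forces every solution to be log-concave, see Lemma \ref{lem:logconcave}. Second, given two solutions, we form the function whose logarithmic derivative is the maximum of theirs. It is a subsolution for the above order, and translation invariance forces it to be a solution. Hence any two solutions are ordered, see Lemma \ref{lem:comparison}. This step resembles the non-crossing arguments of Aubry and Le Daeron \cite{AL} and Moser \cite{M}, which concern minimizers and the pointwise order.

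As an example of an explicit constant, consider the Riemann-Liouville integral $J^\mu u(x)=\frac1{\Gamma(\mu)}\int_0^x(x-y)^{\mu-1}u(y)\,dy$. The case $\mu=1$ below is contained in \cite{Bl}.

\begin{cor}\label{cor:RL}
For $\mu\ge1$, $p>1$ and $q=(1+\mu)p$,
\[
\|x^{-\mu/q'}J^\mu u\|_{q}\le\frac{(q-1)^{1/p}B(\mu+1,q-\mu-1)^{1/q}}{\Gamma(\mu+1)}\,\|u\|_p,\quad\forall u\in L^p(0,\infty),
\]
with equality if and only if $u(x)=c(1+tx)^{-1-\mu}$, $c\in\mathbb C$, $t>0$.
\end{cor}

The remaining sections are arranged in this way. Section 2 collects standard facts and the regularity of solutions. Section 3 contains the log-concavity of solutions and the comparison principle. Theorem \ref{thm:unique} is proved in Section 4. In Section 5 we treat the iteration and return to the inequalities on the half-line.

\section{Preliminary}

We fix $1<p<q<\infty$ and $r=q'$, so that $r<p'$, and we put
\[
\alpha\coloneqq q-1=\frac1{r-1},\qquad\beta\coloneqq p'-1=\frac1{p-1}.
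\]
Then $\alpha\beta>1$. Consequently, if $Tf=c_1g^{r-1}$ and $T^*g=c_2f^{p-1}$ with $c_1,c_2>0$, then suitable positive multiples of $f$ and $g$ satisfy \eqref{eq:EL}.

Let $I$ be the interior of $\{k>0\}$. It is a non-empty open interval, so $I-I$ is a neighbourhood of $0$. The operator $T^*$ is the convolution with the log-concave function $k(-\,\cdot)$. Hence each statement below has a \emph{dual} statement, obtained by exchanging $(f,p,\beta,T,I)$ with $(g,r,\alpha,T^*,-I)$. We write $C_0$ for the space of continuous functions on $\R$ tending to $0$ at infinity.

The following properties are standard; see \cite{K,Pr} for (a) and (b).

\begin{fact*}
(a) An integrable log-concave function has bounded variation and decays exponentially. The convolution of two such functions is log-concave.

(b) If $y<y'$ and $s<s'$, then $k(y-s)k(y'-s')\ge k(y-s')k(y'-s)$.

(c) If $u\in L^m$ with $1<m<\infty$, then $Tu\in C_0$. The derivative of $Tu$ is the convolution of $u$ with the finite measure $dk$, so $\|(Tu)'\|_m\le C\|u\|_m$ for $1\le m\le\infty$. If $u\in C_0$, then $Tu\in C^1$ and $(Tu)'\in C_0$.
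\end{fact*}

We also need the lemma of Br\'ezis and Lieb \cite{BL}.

\begin{lem}\label{lem:BL}
Let $0<m<\infty$. If $\{u_n\}$ is bounded in $L^m$ and $u_n\to u$ almost everywhere, then $\|u_n\|_m^m-\|u_n-u\|_m^m\to\|u\|_m^m$.
\end{lem}

For a solution $(f,g)$ we set $F\coloneqq Tf$ and $G\coloneqq T^*g$. Then
\[
g=F^\alpha,\qquad f=G^\beta,\qquad g^r=gF=F^q,\qquad f^p=fG=G^{p'}.
\]

\begin{lem}\label{lem:regular}
Let $(f,g)$ be a solution of \eqref{eq:EL}.

(1) The functions $f,g$ are positive and belong to $C_0\cap C^1$. Moreover, $F'\in C_0\cap L^q$ and $G'\in C_0\cap L^{p'}$.

(2) We have $\int|f'|G+\int|g'|F<\infty$, and $Tf'=F'$, $T^*g'=G'$ almost everywhere.

(3) If $\alpha\ge1$, then $g'\in C_0\cap L^r$, $f\in C^2$ and $\int|(\log f)''|f^p<\infty$.
\end{lem}

\begin{proof}
(1) By Fact (c), $F,G\in C_0$, hence $f,g\in C_0$. If $f>0$ on a set $E$, then $g>0$ on $E+I$, and so $f>0$ on $E+I-I$. Thus $f$ and $g$ are positive everywhere. Since $f\in L^p\cap C_0\subset L^q$ and $g\in L^r\cap C_0\subset L^{p'}$, the rest follows from Fact (c).

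(2) By H\"older's inequality, $\int|f'|G=\beta\int G^{p'-1}|G'|<\infty$. This integral equals $\int g\,T|f'|$, so $T|f'|$ is locally integrable. Fubini's theorem then gives $F(y_2)-F(y_1)=\int_{y_1}^{y_2}Tf'$. The assertions on $g'$ are dual.

(3) Here $g'=\alpha F^{\alpha-1}F'$ lies in $C_0$, and it lies in $L^r$ by H\"older's inequality, as $\alpha r=q$. Hence $G'=T^*g'$ is $C^1$, and $G''\in C_0\cap L^r\subset L^{p'}$. Integrating by parts on $[-R,R]$ and letting $R\to\infty$, we find
\[
(p'-1)\int G^{p'-2}(G')^2=-\int G^{p'-1}G''<\infty.
\]
It remains to note that $|(\log f)''|f^p\le\beta\big(G^{p'-1}|G''|+G^{p'-2}(G')^2\big)$.
\end{proof}

\section{Comparison Principle}

All functions in this section are real. With a solution $(f,g)$ we associate the averaging operators
\[
P\varphi\coloneqq\frac{T(f\varphi)}{F},\qquad Q\psi\coloneqq\frac{T^*(g\psi)}{G}.
\]
Since $\int g^rP|\varphi|=\int f^p|\varphi|$, the operator $P$ is a contraction from $L^1(f^pdx)$ to $L^1(g^rdy)$, and dually for $Q$. By Fact (c), both map bounded continuous functions to bounded $C^1$ functions.

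\begin{lem}\label{lem:order}
Let $\theta$ be non-decreasing and let $f\theta$ be bounded. Then $P\theta$ is non-decreasing, and
\[
\supp d(P\theta)\supset\supp d\theta+I.
\]
The dual statement holds for $Q$.
\end{lem}

\begin{proof}
Fix $y<y'$ and put $D(s,s')\coloneqq k(y-s)k(y'-s')-k(y-s')k(y'-s)$. Then
\[
F(y)F(y')\big(P\theta(y')-P\theta(y)\big)=\iint_{s<s'}D(s,s')\big(\theta(s')-\theta(s)\big)f(s)f(s')\,ds\,ds',
\]
which is non-negative by Fact (b).

Let $x\in\supp d\theta$ and $y,y'\in x+I$, and suppose that the integral vanishes. As $\theta(s)<\theta(s')$ whenever $s<x<s'$, we get $D(s,s')=0$ for almost all such pairs. That is, the vectors $Z(s)\coloneqq(k(y-s),k(y'-s))$ and $Z(s')$ are linearly dependent. Both components of $Z$ are positive near $x$, on either side. Hence there is $c>0$ with $k(y'-s)=c\,k(y-s)$ for almost every $s\in\R$. Integration gives $c=1$. So $k$ is periodic, which contradicts $0<\int k<\infty$. Therefore $P\theta$ is strictly increasing on $x+I$.
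\end{proof}

For locally integrable functions we introduce the weighted variations
\[
V(\varphi)\coloneqq\int f^p\,|d\varphi|,\qquad W(\psi)\coloneqq\int g^r\,|d\psi|,
\]
which are infinite if the distributional derivative is not a locally finite measure. The weights are positive and continuous, so $V$ and $W$ are lower semicontinuous on $L^1_{\mathrm{loc}}$.

\begin{lem}\label{lem:variation}
For continuous $\varphi\in L^1(f^pdx)$ and $\psi\in L^1(g^rdy)$,
\[
W(P\varphi)\le\frac r{p'}V(\varphi),\qquad V(Q\psi)\le\frac pq\,W(\psi).
\]
The product of the two constants is $1/(\alpha\beta)$.
\end{lem}

\begin{proof}
Let $H_x$ be the indicator function of $(x,\infty)$. The function $PH_x$ is locally Lipschitz with values in $[0,1]$, and it is non-decreasing by Lemma \ref{lem:order}. Using Lemma \ref{lem:regular}, we compute
\begin{equation}
\begin{split}
W(PH_x)&=\int F^q\,d(PH_x)=-q\int F^{q-2}F'\,T(fH_x)=-r\int g'\,T(fH_x)\\
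&=-r\int_x^\infty fG'=\frac r{p'}f(x)^p.
\end{split}\label{eq:conservation}
\end{equation}

Assume that $V(\varphi)<\infty$. Choose $s_j\to-\infty$ and $t_j\to\infty$ along which $|\varphi|f^p\to0$, and let $\varphi_j$ be $\varphi$ on $(s_j,t_j]$ and $0$ elsewhere. Then $V(\varphi_j)\to V(\varphi)$. Since $\varphi_j=\int H_x\,d\varphi_j(x)$, we have $P\varphi_j=\int PH_x\,d\varphi_j(x)$, and \eqref{eq:conservation} yields $W(P\varphi_j)\le\frac r{p'}V(\varphi_j)$. As $P\varphi_j\to P\varphi$ in $L^1(g^rdy)$, the first inequality follows from lower semicontinuity. The second one is dual. Finally, $\frac r{p'}\cdot\frac pq=(r-1)(p-1)$.
\end{proof}

Thus the operator $M\coloneqq\alpha\beta\,QP$ does not increase $V$. We next examine its fixed points.

\begin{lem}\label{lem:monotone}
Let $\varphi\in L^1(f^pdx)$, and suppose that $\varphi$ and $P\varphi$ have continuous representatives. If $V(\varphi)<\infty$ and $M\varphi=\varphi$, then $\varphi$ is monotone.
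\end{lem}

\begin{proof}
Suppose not. For large $R$, the restrictions $\nu_+,\nu_-$ to $[-R,R]$ of the positive and negative parts of $d\varphi$ are both non-zero. The functions $\varphi_\pm(x)\coloneqq\nu_\pm((-\infty,x])$ are bounded, continuous and non-decreasing. With $\rho\coloneqq\varphi-\varphi_++\varphi_-$ we have
\[
V(\varphi)=V(\varphi_+)+V(\varphi_-)+V(\rho).
\]
The functions $M^n\varphi_\pm$ and $M^n\rho=\varphi-M^n\varphi_++M^n\varphi_-$ are continuous, and so are their images under $P$. Hence Lemma \ref{lem:variation} gives $V(M^n\varphi_\pm)\le V(\varphi_\pm)$ and $V(M^n\rho)\le V(\rho)$ for all $n\ge1$.

By Lemma \ref{lem:order}, the derivatives of the $C^1$ functions $M^n\varphi_\pm$ are non-negative, and each application of $M$ enlarges their supports by $I-I$. For large $n$ both supports contain $(0,1)$. Each derivative is then positive on a dense open subset of $(0,1)$, so both are positive on some interval. Consequently
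\[
V(M^n\varphi_+-M^n\varphi_-)<V(M^n\varphi_+)+V(M^n\varphi_-).
\]
This leads to the contradiction
\[
V(\varphi)=V(M^n\varphi)<V(\varphi_+)+V(\varphi_-)+V(\rho)=V(\varphi).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:logconcave}
If $(f,g)$ is a solution of \eqref{eq:EL}, then $f$ and $g$ are log-concave.
\end{lem}

\begin{proof}
Since $\alpha\beta>1$, we may assume by duality that $\alpha\ge1$. Consider the continuous functions $a=f'/f=\beta G'/G$ and $b=g'/g=\alpha F'/F$. By Lemma \ref{lem:regular},
\[
a\in L^1(f^pdx),\qquad V(a)<\infty,\qquad\alpha Pa=b,\qquad\beta Qb=a.
\]
So $a$ is monotone by Lemma \ref{lem:monotone}. It is non-increasing because $f\in C_0$. Hence $f$ is log-concave, and so is $g=(Tf)^\alpha$ by Fact (a).
\end{proof}

We can now compare two arbitrary solutions.

\begin{lem}[Comparison principle]\label{lem:comparison}
If $(f_1,g_1)$ and $(f_2,g_2)$ are solutions of \eqref{eq:EL}, then $f_1/f_2$ is either constant or strictly monotone.
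\end{lem}

\begin{proof}
Let $F_i,G_i,P_i,Q_i$ be associated with $(f_i,g_i)$, and let $a_i=f_i'/f_i$. Define
\[
a\coloneqq\max\{a_1,a_2\},\qquad f(x)\coloneqq\exp\int_0^xa,
\]
and put $F=Tf$, $g=F^\alpha$, $G=T^*g$. By Lemma \ref{lem:logconcave}, $a$ is continuous and non-increasing, positive near $-\infty$ and negative near $+\infty$. Hence $f,F,g,G$ are positive $C^1$ functions which decay exponentially, $f'$ is integrable and $G'$ is bounded.

For $i=1,2$ the ratio $\theta_i\coloneqq f/f_i$ is non-decreasing. By Lemma \ref{lem:order}, so are
\begin{equation}
\frac g{g_i}=(P_i\theta_i)^\alpha\qquad\text{and}\qquad\frac G{G_i}=Q_i\big((P_i\theta_i)^\alpha\big).\label{eq:ratios}
\end{equation}
Therefore $G'/G\ge G_i'/G_i=(p-1)a_i$ for both $i$, that is,
\begin{equation}
\frac{G'}G-(p-1)\frac{f'}f\ge0\quad\text{on }\R.\label{eq:sub}
\end{equation}
On the other hand,
\[
-\int fG'=\int f'G=\int(Tf')\,g=\int F'F^{q-1}=0.
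\]
So the left-hand side of \eqref{eq:sub} has integral zero against the positive function $fG$, and it must vanish identically. We conclude that $G=cf^{p-1}$ for some $c>0$.

Now \eqref{eq:ratios} becomes $c\,\theta_i^{p-1}=Q_i((P_i\theta_i)^\alpha)$, and Lemma \ref{lem:order} gives
\[
\supp d\theta_i\supset\supp d\theta_i+I-I.
\]
Thus $\supp d\theta_i$ is empty or equal to $\R$, which means that $\theta_i$ is constant or strictly increasing.

If $a_1\equiv a_2$, then $f_1/f_2$ is constant. Otherwise we may assume that $a_1>a_2$ on an interval. Then $\theta_1$ is constant there, hence on $\R$, while $\theta_2$ is not constant. So $f_1/f_2=\theta_2/\theta_1$ is strictly increasing.
\end{proof}

\section{Proof for Theorem \ref{thm:unique}}

The existence of an extremal function is contained in \cite{KS}. For our kernels there is a short proof, which we include. As in the lattice problems of Huang, Li and Yin \cite{HLY} and Hua and Li \cite{HL}, vanishing is excluded by interpolation with the supremum norm. The rest is the argument of Lieb \cite[Lemma 2.7]{L1}.

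\begin{lem}\label{lem:exist}
The supremum in \eqref{eq:N} is attained.
\end{lem}

\begin{proof}
Let $u_n\ge0$, $\|u_n\|_p=1$ and $\|Tu_n\|_q\to N>0$. By interpolation and Young's inequality,
\[
\|Tu_n\|_q^q\le\|Tu_n\|_p^p\,\|Tu_n\|_\infty^{q-p}\le\|k\|_1^p\,\|Tu_n\|_\infty^{q-p}.
\]
After translating and taking a subsequence, we may therefore assume that $Tu_n(0)\ge c>0$ and that $u_n\rightharpoonup u$ weakly in $L^p$. Since $k\in L^{p'}$, we have $Tu_n\to Tu$ pointwise, and $Tu(0)\ge c$. Hence
\[
v_n\coloneqq\big(Tu_n/\|Tu_n\|_q\big)^{q-1}\longrightarrow v\coloneqq(Tu/N)^{q-1}\not\equiv0
\]
pointwise. Here $\|v_n\|_r=1$, so $v_n\rightharpoonup v$ in $L^r$ and $T^*v_n\to T^*v$ pointwise. Moreover, $\|T^*v_n\|_{p'}\ge\int u_nT^*v_n=\|Tu_n\|_q$, so $\|T^*v_n\|_{p'}\to N$.

Let $m=\|v\|_r^r\in(0,1]$. Applying Lemma \ref{lem:BL} to $T^*v_n$ and to $v_n$, we obtain
\[
N^{p'}=\|T^*v\|_{p'}^{p'}+\lim_{n\to\infty}\|T^*(v_n-v)\|_{p'}^{p'}\le N^{p'}\big(m^{p'/r}+(1-m)^{p'/r}\big).
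\]
As $p'>r$, this forces $m=1$. Thus $\|Tu\|_q=N$ while $\|u\|_p\le1$.
\end{proof}

For $u\ge0$ with $\|u\|_p=1$, put $v=(Tu/\|Tu\|_q)^{q-1}$. Two applications of H\"older's inequality give
\begin{equation}
\|Tu\|_q=\int u\,T^*v\le\|T^*v\|_{p'}=\int v\,T\Phi(u)\le\|T\Phi(u)\|_q.\label{eq:increase}
\end{equation}
If the two ends are equal, then $T^*v$ is a positive multiple of $u^{p-1}$. In that case suitable multiples of $u$ and $v$ form a solution of \eqref{eq:EL}.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Lemma \ref{lem:exist} and \eqref{eq:increase} provide a solution $(f,g)$ with $\|Tf\|_q=N\|f\|_p$. Since $\|Tf\|_q^q=\int g\,Tf=\|f\|_p^p$, we get $N=\|f\|_p^{p/q-1}$.

Let $(f_1,g_1)$ and $(f_2,g_2)$ be solutions. They decay exponentially by Lemma \ref{lem:logconcave}, so we can translate them to achieve $\int xf_1^p=\int xf_2^p=0$. For $\theta=f_1/f_2$ this gives
\[
\int x\,\big(\theta(x)^p-\theta(0)^p\big)f_2(x)^p\,dx=0,
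\]
which is impossible if $\theta$ is strictly monotone. By Lemma \ref{lem:comparison}, $f_1=cf_2$. Then \eqref{eq:EL} yields $g_1=c^\alpha g_2$ and $c=c^{\alpha\beta}$, so $c=1$. This proves the uniqueness.

Positivity and regularity were shown in Lemma \ref{lem:regular}. For $t\ne0$ the ratio $f(\cdot-t)/f$ is not constant, since $f\in L^p$. By Lemma \ref{lem:comparison} it is strictly monotone. Hence the concave function $\log f$ is not affine on any interval. The same holds for $\log g$ by duality.

Finally, let $u\ne0$ be complex-valued with $\|Tu\|_q=N\|u\|_p$. As $|Tu|\le T|u|$, the function $|u|$ is extremal too, and $|Tu|=T|u|$ everywhere by continuity. By \eqref{eq:increase} and the uniqueness, $|u|$ is a positive multiple of a translate of $f$. The equality $|Tu(y)|=T|u|(y)$ says that $u/|u|$ is constant almost everywhere on the open interval $y-I$. These intervals cover $\R$, so $u/|u|$ is constant.
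\end{proof}

\section{Proofs for Theorems \ref{thm:laplace}, \ref{thm:hilbert} and \ref{thm:iteration}}

Let $(f,g)$ be the solution for which $f$ attains its maximum at $0$, and let $e\coloneqq f/\|f\|_p$. We begin with the linearization of $\Psi$ when $p\le2\le q$, that is, when $\alpha,\beta\ge1$.

Interpret powers of real functions as $|u|^{\alpha-1}u$ and $|u|^{\beta-1}u$. These define $C^1$ maps $L^q\to L^r$ and $L^{p'}\to L^p$. So $\Psi$ is a $C^1$ map of $L^p$ into itself with $\Psi(f)=f$, and its derivative at $f$ is
\[
Au=\beta G^{\beta-1}\,T^*\big(\alpha F^{\alpha-1}Tu\big)=f\,M(u/f).
\]
By Lemma \ref{lem:regular} and its dual, $f'\in L^p$, $Af=\alpha\beta f$ and $Af'=f'$. The bounded functionals $\ell_0(u)=\int Gu$ and $\ell_1(u)=\int G'u$ satisfy
\[
\ell_0(Au)=\alpha\beta\int g\,Tu=\alpha\beta\,\ell_0(u),\qquad\ell_1(Au)=\int g'\,Tu=\ell_1(u).
\]
Also $\ell_0(f)>0$, $\ell_1(f')>0$ and $\ell_0(f')=\ell_1(f)=0$. We thus have an $A$-invariant decomposition
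\begin{equation}
L^p=\R f\oplus\R f'\oplus Y,\qquad Y\coloneqq\ker\ell_0\cap\ker\ell_1.\label{eq:split}
\end{equation}

\begin{lem}\label{lem:gap}
For $p\le2\le q$, the spectral radius of $A$ on $Y$ is less than $1$.
\end{lem}

\begin{proof}
The operators $T$ and $T^*$ send weakly null sequences to uniformly bounded sequences tending to $0$ pointwise. At least one of the factors $F^{\alpha-1}$, $G^{\beta-1}$ decays exponentially, because $\alpha\beta>1$. By dominated convergence, $A$ is compact. So it is enough to exclude $Au=zu$ with $|z|\ge1$ and $u\ne0$ in the complexification of $Y$.

Put $\varphi=u/f$ and $w=T^*(\alpha F^{\alpha-1}Tu)$. Since $F^{\alpha-1}Tu\in L^r\cap C_0$, we have $w\in C^1$ and $w,w'\in L^{p'}$. The eigenvalue equation says that $z\varphi=\beta w/G$. Hence
\[
z\int f^p|\varphi|^2=\beta\int\bar u\,w=\alpha\beta\int F^{\alpha-1}|Tu|^2,
\]
all integrals being finite. So $z$ is real, $z\ge1$, and we may take $u$ real. Differentiation gives
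\begin{equation}
z\,f^p\varphi'=\beta fw'-z\,G'u\in L^1.\label{eq:derivative}
\end{equation}
Thus $V(\varphi)<\infty$. Also $V(\varphi)>0$, because $\ell_0(u)=0$ excludes non-zero constants. The function $\varphi$ lies in $L^1(f^pdx)$, and $\varphi$ and $P\varphi=Tu/F$ are continuous.

Lemma \ref{lem:variation} shows that $zV(\varphi)\le V(\varphi)$, so $z=1$. Then $\varphi$ is monotone by Lemma \ref{lem:monotone}. Since $f'w=G'u$, it follows from \eqref{eq:derivative} that
\[
\pm V(\varphi)=\int f^p\varphi'=-\beta\int f'w-\ell_1(u)=-(\beta+1)\ell_1(u)=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iteration}]
By Fact (a) each $f_n$ is log-concave, and by \eqref{eq:increase} the numbers $N_n\coloneqq\|Tf_n\|_q$ increase to a limit $N_\infty\ge N_0>0$. The functions $v_n=(Tf_n/N_n)^{q-1}$ are uniformly bounded. So the functions $T^*v_n$ are uniformly bounded and uniformly Lipschitz, with $\|T^*v_n\|_{p'}\ge N_0$. Hence $\{f_n\}_{n\ge1}$ is uniformly bounded and uniformly equicontinuous. From
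\[
N_0\le\|k\|_1\|f_n\|_q\le\|k\|_1\|f_n\|_\infty^{1-p/q}
\]
we see that $\|f_n\|_\infty\ge c>0$.

Let $\tilde f_n$ be a translate of $f_n$ which attains its maximum at $0$. As $\|\tilde f_n\|_p=1$, we have $\tilde f_n(x)\le|x|^{-1/p}$. So $\tilde f_n(\pm R)\le\frac12\tilde f_n(0)$ for $R=(2/c)^p$, and log-concavity gives $\tilde f_n(x)\le C2^{-|x|/R}$. By the Arzel\`a-Ascoli theorem, $\{\tilde f_n\}$ is relatively compact in $L^p\cap C_0$.

The map $\Phi$ is continuous and commutes with translations. Therefore every limit point $u$ satisfies $\|Tu\|_q=\|T\Phi(u)\|_q=N_\infty$. By \eqref{eq:increase} and Theorem \ref{thm:unique}, $u$ is a translate of $e$. It attains its maximum at $0$, so $u=e$. Thus $\tilde f_n\to e$ and $N_\infty=N$.

Now let $p\le2\le q$. The map $\Phi$ is $C^1$ near $e$ and homogeneous of degree $0$. Its derivative at $e$ is $\Pi A$, where $\Pi u=u-\ell_0(u)f/\ell_0(f)$. Put $\tau(h)=\ell_1(h)/\ell_1(e')$. By \eqref{eq:split} and Lemma \ref{lem:gap}, there is $m\ge1$ such that
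\[
\|(\Pi A)^mh-\tau(h)e'\|_p\le\tfrac14\|h\|_p,\quad\forall h\in L^p.
\]
Since $e(\cdot+t)=e+te'+o(t)$ in $L^p$, it follows that for small $h$,
\[
\|\Phi^m(e+h)-e(\cdot+\tau(h))\|_p\le\tfrac13\|h\|_p.
\]
Write $d(u)$ for the $L^p$ distance from $u$ to the set of translates of $e$. When $d(u)$ is small, we obtain $d(\Phi^m(u))\le\frac12d(u)$ and $\|\Phi(u)-u\|_p\le Cd(u)$. We already know that $d(f_n)\to0$. Hence $d(f_n)$ and $\|f_{n+1}-f_n\|_p$ decay geometrically, which completes the proof.
\end{proof}

The results on the half-line follow by changes of variables.

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Take $q=p'$, $r=p$ and the log-concave kernel $k(t)=\exp(t/p'-e^t)$. The substitutions
\[
f(s)=e^{-s/p}u(e^{-s}),\qquad g(t)=e^{t/p}v(e^t)
\]
preserve $L^p$ norms, and
\[
Tf(t)=e^{t/p'}\cL u(e^t),\qquad T^*g(s)=e^{-s/p'}\cL v(e^{-s}).
\]
So $N=C_p$, and \eqref{eq:EL} is equivalent to $\cL u=v^{p-1}$, $\cL v=u^{p-1}$.

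Let $D_cu(x)=c^{1/p}u(cx)$. By Theorem \ref{thm:unique}, the solutions of this system form a single family $(D_cu,D_{1/c}v)$, $c>0$. As $(v,u)$ is also a solution, $v=D_bu$ for some $b>0$. The equality $D_cu=D_{1/c}v$ then holds exactly for $c=\sqrt b$. This gives the existence and uniqueness of $U$. The equality cases and the formula for $C_p$ follow from Theorem \ref{thm:unique}.

The function $u_0$ corresponds to $\exp(-s/p-e^{-s})$, which is log-concave. Up to positive factors, $u_{2n}$ and $u_{2n+1}$ correspond to $f_n$ and $v_n$ in the proof of Theorem \ref{thm:iteration}. The error bound follows from that theorem and \eqref{eq:increase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Take $q=r'>p$, $f(s)=e^{s/p}u(e^s)$ and $g(t)=e^{t/r}v(e^t)$. Since $\lambda=\frac1{p'}+\frac1{r'}$, the double integral in \eqref{eq:hilbert} equals $\int g\,Tf$ with
\[
k(t)=e^{t/r'}(1+e^t)^{-\lambda}.
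\]
This kernel is log-concave and integrable. Hence $K_{p,r}=N$, the system becomes \eqref{eq:EL}, and dilations become translations. In a pair giving equality, $f$ is extremal for \eqref{eq:N}, and it determines $g$ up to a factor by the equality case of H\"older's inequality. The function $e^{-x}$ corresponds to the log-concave function $\exp(s/p-e^s)$. Theorems \ref{thm:unique} and \ref{thm:iteration} now give all the assertions.
\end{proof}

We finish with the explicit example.

\begin{proof}[Proof of Corollary \ref{cor:RL}]
Let $Su=x^{-\mu/q'}J^\mu u$ and $f(s)=e^{s/p}u(e^s)$. Because $q=(1+\mu)p$, we have $e^{t/q}Su(e^t)=Tf(t)$, where $k$ vanishes for $t\le0$ and
\[
k(t)=\frac1{\Gamma(\mu)}e^{-t/p'}(1-e^{-t})^{\mu-1},\quad t>0.
\]
This kernel is log-concave for $\mu\ge1$. For $u(x)=(1+x)^{-1-\mu}$ one computes
\[
J^\mu u(x)=\frac{x^\mu}{\Gamma(\mu+1)(1+x)},
\]
and therefore
\[
S^*\big((Su)^{q-1}\big)(y)=c\int_y^\infty(x-y)^{\mu-1}(1+x)^{1-q}\,dx=c'(1+y)^{\mu+1-q}=c'u(y)^{p-1}.
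\]
So a multiple of $u$ gives a solution of \eqref{eq:EL}. By Theorem \ref{thm:unique}, the extremal functions are the multiples of the dilates of $u$. The constant follows from $\|u\|_p^p=1/(q-1)$ and $\|Su\|_q^q=\Gamma(\mu+1)^{-q}B(\mu+1,q-\mu-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S. Aubry and P. Y. Le Daeron. The discrete Frenkel-Kontorova model and its extensions. I. \emph{Phys. D}, 8:381--422, 1983.

\bibitem{Be} W. Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.}, 102:159--182, 1975.

\bibitem{Bl} G. A. Bliss. An integral inequality. \emph{J. London Math. Soc.}, 5:40--46, 1930.

\bibitem{Bon} F. F. Bonsall. Inequalities with non-conjugate parameters. \emph{Quart. J. Math. Oxford Ser. (2)}, 2:135--150, 1951.

\bibitem{Bo} D. W. Boyd. The power method for $\ell^p$ norms. \emph{Linear Algebra Appl.}, 9:95--101, 1974.

\bibitem{BL} H. Br\'ezis and E. H. Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

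\bibitem{CT} M. G. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.}, 78:385--390, 1980.

\bibitem{H} G. H. Hardy. The constants of certain inequalities. \emph{J. London Math. Soc.}, 8:114--119, 1933.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \emph{Inequalities}. Cambridge University Press, 1934.

\bibitem{HL} B. Hua and R. Li. The existence of extremal functions for discrete Sobolev inequalities on lattice graphs. \emph{J. Differential Equations}, 305:224--241, 2021.

\bibitem{HLY} G. Huang, C. Li and X. Yin. Existence of the maximizing pair for the discrete Hardy-Littlewood-Sobolev inequality. \emph{Discrete Contin. Dyn. Syst.}, 35:935--942, 2015.

\bibitem{KS} G. V. Kalachev and S. Yu. Sadov. On maximizers of a convolution operator in $L_p$-spaces. \emph{Sb. Math.}, 210:1129--1147, 2019.

\bibitem{K} S. Karlin. \emph{Total Positivity, Vol. I}. Stanford University Press, 1968.

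\bibitem{Le} V. Levin. On the two-parameter extension and analogue of Hilbert's inequality. \emph{J. London Math. Soc.}, 11:119--124, 1936.

\bibitem{L1} E. H. Lieb. Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities. \emph{Ann. of Math.}, 118:349--374, 1983.

\bibitem{L2} E. H. Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.}, 102:179--208, 1990.

\bibitem{M} J. Moser. Minimal solutions of variational problems on a torus. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 3:229--272, 1986.

\bibitem{Pe} M. Pearson. Extremals for a class of convolution operators. \emph{Houston J. Math.}, 25:43--54, 1999.

\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{S} E. Setterqvist. \emph{Unitary equivalence: a new approach to the Laplace transform and the Hardy operator}. Master's thesis, Lule\aa{} University of Technology, 2005.

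\end{thebibliography}

\end{document}
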